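\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{Hierarchy and criticality from the storage capacity\\ of a fixed internal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hierarchical Feature Model (HFM) was proposed by Xie and Marsili as a fixed internal representation for single layer probabilistic networks. Its derivation assumes that features are ordered, and it invokes the principles of maximal ignorance and of maximal relevance. We show that these assumptions can be replaced by a requirement on what the network can do.

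A positive distribution on $n$ binary hidden units can store at most $n+1$ arbitrary patterns. It stores every dataset of $n+1$ distinct points if and only if its units can be arranged in a hierarchy whose levels are equally likely. The distribution of largest entropy with this property is the HFM at its critical coupling $g_c$.

We then prove that, up to constant factors, a network based on the HFM reproduces $2^{H[E]}$ generic patterns within a fixed error, where $H[E]$ is the relevance. Approximating all distributions of $m$ visible units takes $H[E]=m-\log_2m+O(\log\log m)$. As $n\to\infty$, the network is a universal approximator for every $m$ if and only if $g\to g_c$.
\end{abstract}

\begin{quote}
``The system must be designed to operate for each possible selection, not just the one which will actually be chosen since this is unknown at the time of design.''\\
\rightline{(Claude E. Shannon)}
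\end{quote}

A learning machine whose internal representation is fixed in advance must be ready for data that it has not yet seen. Which representation should it use? Xie and Marsili~\cite{XM} answered this question for binary hidden units. They assume that the features are ordered by their level of detail, and that an active feature says nothing about the coarser ones ({\em maximal ignorance}). They also require the exponential distribution of coding costs prescribed by the principle of {\em maximal relevance}~\cite{MR}. The outcome is the Hierarchical Feature Model (HFM), which has a free coupling $g$ and a phase transition at $g_c=\ln 2$. Their simulations favour $g\approx g_c$. Orientale Caputo {\em et al.}~\cite{RG} later obtained the HFM as the fixed point of a renormalisation group transformation, which also takes the ordering and a form of maximal ignorance as inputs.

Both derivations look at the hidden layer alone. They do not say whether the resulting network can represent the data, or whether another choice would represent more. This paper starts from that question, and it strengthens the result of Ref.~\cite{XM} in three ways.

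First, we derive the HFM without assuming a hierarchy or the principle of maximal relevance. Among all positive distributions, maximal storage capacity forces an ordering of the features and a flat distribution of the level of detail. Maximum entropy then selects the HFM with $g=g_c$. Second, we give relevance an operational meaning: for the HFM it equals, up to an additive constant, the logarithm of the number of generic patterns that the network can reproduce. Third, we show that criticality is necessary and sufficient for universal approximation. We determine the number of hidden units required, and the width of the admissible window around $g_c$, up to powers of $\log m$.

The closest results on expressive power are those of Mont\'ufar~\cite{Montufar}. He showed that $2^{m-1}-1$ independent hidden units approximate every distribution on $m$ bits arbitrarily well, when their biases are learned from the data. We borrow his decoder (Lemma~\ref{lem:dec}). Melkman {\em et al.}~\cite{Melkman} exhibited sets of $2^n$ patterns that one layer of threshold units cannot decode from $n$ bits. Ordered representations can also be obtained by building the order into training~\cite{Rippel}. Here the order is a conclusion.

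\section{Single layer networks with a fixed representation}

The network has visible units $\bx\in\{0,1\}^m$ and hidden units $\bs\in\{0,1\}^n$, with $n\ge1$. A {\em representation} is a distribution $p(\bs)$, and it is {\em positive} if $p(\bs)>0$ for all $\bs$. The network generates
\begin{equation}
p(\bx|\theta)=\sum_{\bs}p(\bs)\prod_{j=1}^m\frac{e^{h_j(\bs)x_j}}{1+e^{h_j(\bs)}},\qquad h_j(\bs)=a_j+\sum_{i=1}^ns_iw_{i,j},
\end{equation}
where only $\theta=(a,w)$ is learned. The best that training can achieve on a distribution $Q$ is
\begin{equation}
\err(p,Q)=\inf_\theta\ \frac12\sum_{\bx}\left|p(\bx|\theta)-Q(\bx)\right| .
\end{equation}
A {\em relabelling} permutes the hidden units and replaces some $s_i$ by $1-s_i$. It can be absorbed into $\theta$, so it leaves $\err$ unchanged. We write $\log$ for $\log_2$ and $\sigma(h)=1/(1+e^{-h})$, and $\be_i$ is the $i^{\rm th}$ unit vector.

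\subsection{Levels of detail and the HFM}

The {\em level of detail} of a state is $\ell_\bs=\max\{i:s_i=1\}$, with $\ell_{\mathbf 0}=0$. Its distribution is $\pi_k=P\{\ell_\bs=k\}$. Level $k$ contains $2^{(k-1)_+}$ states, where $(k-1)_+=\max\{k-1,0\}$. A representation obeys {\em maximal ignorance} if it is uniform within each level. The HFM with coupling $g\ge0$ is
\begin{equation}
p_g(\bs)=\frac{e^{-g(\ell_\bs-1)_+}}{Z},\qquad \pi^g_k=\frac{\xi^{(k-1)_+}}{Z},\qquad \xi=2e^{-g}.
\end{equation}
At $g=g_c$ all $n+1$ levels are equally likely. At $g=0$ the hidden units are independent fair bits. The entropy $H[\bs]$ is called the {\em resolution}. The {\em relevance} $H[E]$ is the entropy of the coding cost $E=-\log p(\bs)$~\cite{MR}.

\subsection{One pattern per level}

\begin{lemma}[Mont\'ufar~\cite{Montufar}]\label{lem:dec}
For any $p$ and any $\by^0,\ldots,\by^n\in\{0,1\}^m$, we have $\err\left(p,\sum_k\pi_k\delta_{\by^k}\right)=0$.
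\end{lemma}

\begin{proof}
Take $a_j=M(2y^0_j-1)$ and $w_{i,j}=M2^i(2y^i_j-1)$. Since $2^k>\sum_{i=0}^{k-1}2^i$, at level $k$ we have $(2y_j^k-1)h_j(\bs)\ge M$ for all $j$. Let $M\to\infty$.
\end{proof}

\section{Deriving the HFM from storage capacity}

A {\em profile} is a probability vector $q=(q_1,\ldots,q_K)$ with positive entries. We say that $p$ {\em stores} $q$ if
\[
\err\Big(p,\sum_{a=1}^Kq_a\delta_{\bx^a}\Big)=0\quad\hbox{for all distinct }\bx^1,\ldots,\bx^K\in\{0,1\}^m .
\]
Storing the uniform profile means reproducing the empirical distribution of every dataset of $K$ distinct points.

\subsection{Maximal capacity implies a hierarchy}

\begin{theorem}\label{th:hier}
Let $p$ be positive, let $q$ be a profile with $K\ge2$ entries, and let $m\ge43\log K$.
\begin{enumerate}
\item[(a)] If $p$ stores $q$, then $K\le n+1$.
\item[(b)] If $K=n+1$, then $p$ stores $q$ if and only if, after a relabelling of the hidden units, $(\pi_0,\ldots,\pi_n)$ is a permutation of $q$.
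\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' part of (b) is Lemma~\ref{lem:dec}. Suppose that $p$ stores $q$.

{\em Choice of the patterns.} We use a separating system~\cite{FGU}. This is a set of $K$ patterns such that, for all disjoint sets $A,B$ of one or two labels each, some coordinate $j$ has $x_j^a=1$ for $a\in A$ and $x_j^a=0$ for $a\in B$. Independent uniform patterns fail to have this property with probability at most $K^4(15/16)^m<1$, so such a system exists. Any two of its patterns differ in at least two coordinates, as one sees by taking $(A,B)=(\{a\},\{b\})$ and $(\{b\},\{a\})$.

{\em Each state generates one pattern.} Take a sequence of parameters along which $p(\cdot|\theta)\to\sum_aq_a\delta_{\bx^a}$. Pass to a subsequence on which all $\sigma(h_j(\bs))$ converge. Each $p(\cdot|\bs,\theta)$ then tends to a product distribution, which is supported on the patterns because $p(\bs)>0$. A product distribution that is not a point mass charges two points at Hamming distance one. So the limit is a point mass at some pattern $\bx^{f(\bs)}$, and
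\begin{equation}\label{eq:f}
P\{f(\bs)=a\}=q_a>0 .
\end{equation}
Fix $\theta$ far enough along the sequence that $h_j(\bs)$ has the strict sign of $2x_j^{f(\bs)}-1$ for all $j$ and $\bs$.

{\em Each unit serves one pattern.} Call $a\to b$ a transition of unit $i$ if $a\neq b$ and there is an $\bs$ with $s_i=0$, $f(\bs)=a$ and $f(\bs+\be_i)=b$. Suppose that unit $i$ has transitions $a\to b$ and $a'\to b'$ with $a\ne a'$ and $b\ne b'$. Then $\{b,a'\}$ and $\{a,b'\}$ are disjoint, so some coordinate $j$ equals $1$ on the first set and $0$ on the second. The first transition gives $w_{i,j}>0$ and the second gives $w_{i,j}<0$, a contradiction.

Hence any two transitions of unit $i$ share their source or their target. If two of them have different targets, they have a common source. Any third one differs in target from at least one of the two, so it has that source too. Thus either all transitions of $i$ have the same target, or all have the same source. In the second case we replace $s_i$ by $1-s_i$. After this relabelling each unit has a label $c(i)$ such that
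\begin{equation}\label{eq:star}
f(\bs+\be_i)\in\{f(\bs),c(i)\}\qquad\hbox{whenever }s_i=0 .
\end{equation}
Switching on the units of $\bs$ one at a time shows that $f(\bs)$ is either $f(\mathbf 0)$ or $c(i)$ for an active unit $i$. By Eq.~(\ref{eq:f}) all $K$ labels occur, and (a) follows.

{\em The units are ordered.} If $K=n+1$, the labels $f(\mathbf 0),c(1),\ldots,c(n)$ are distinct. Rename them $0,1,\ldots,n$ and identify a state with its set $T$ of active units. Then $f(T)\in T\cup\{0\}$. By Eq.~(\ref{eq:star}), removing from $T$ any element other than $f(T)$ does not change $f$.

Since label $i$ occurs, it follows that $f(\{i\})=i$. It also follows that $f(T)\ne0$ for $T\neq\emptyset$, because otherwise we could strip $T$ down to a singleton with label $0$. Therefore
\[
f(T)\in T,\qquad\hbox{and}\qquad f(T')=f(T)\ \hbox{ whenever }f(T)\in T'\subseteq T .
\]
Such a choice function comes from a linear order, by a classical argument~\cite{Sen}. Define $i_n,i_{n-1},\ldots,i_1$ recursively by $i_k=f(\{1,\ldots,n\}\setminus\{i_{k+1},\ldots,i_n\})$, and renumber unit and label $i_k$ as $k$. Then $f(\{1,\ldots,k\})=k$. A state of level $k\ge1$ satisfies $k\in T\subseteq\{1,\ldots,k\}$, so its label is $k$. Thus $f(\bs)=\ell_\bs$, and Eq.~(\ref{eq:f}) gives (b).
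\end{proof}

\subsection{The HFM as the optimal trade-off}

Theorem~\ref{th:hier} fixes the weight of each level. The distribution within the levels is then fixed by maximum entropy. The same argument gives the whole weak coupling branch of the HFM, as the optimal trade-off between the resolution and the entropy $H[q]$ of the stored data.

\begin{corollary}\label{cor:hfm}
Let $m\ge43\log(n+1)$.
\begin{enumerate}
\item[(a)] Among the positive representations that reproduce every dataset of $n+1$ distinct points, the critical HFM is, up to relabelling, the unique one of largest entropy.
\item[(b)] Let $0<g\le g_c$. Suppose that a positive $p$ stores a profile $q$ with $n+1$ entries, and that its resolution is at least that of $p_g$. Then $H[q]\le H[\pi^g]$. Equality holds if and only if $p$ is a relabelling of $p_g$ and $q$ is a permutation of $\pi^g$.
\end{enumerate}
\end{corollary}

\begin{proof}
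Relabel the units as in Theorem~\ref{th:hier}, so that $H[q]=H[\pi]$. Let $\bar p$ have the same $\pi$ as $p$ and be uniform within levels, and put $\gamma=g/g_c$, so that $\xi=2^{1-\gamma}$. Then
\[
H[\bs]=H[\pi]+\E(\ell_\bs-1)_+-D_{KL}(p\|\bar p),\qquad
H[\pi]+(1-\gamma)\E(\ell_\bs-1)_+=\log Z-D_{KL}(\pi\|\pi^g).
\]
For uniform $\pi$, the first identity gives (a). Combining the two identities,
\begin{equation}
\gamma H[q]+(1-\gamma)H[\bs]=\log Z-D_{KL}(\pi\|\pi^g)-(1-\gamma)D_{KL}(p\|\bar p).
\end{equation}
Both divergences vanish for $p=p_g$. This gives the inequality in (b), and for $\gamma<1$ it shows that equality forces $\pi=\pi^g$ and $p=\bar p$. For $\gamma=1$ equality forces $\pi$ to be uniform, and (a) applies.
\end{proof}

\subsection{Beyond capacity}

Allowing errors, or giving up positivity, does not produce a representation that beats the critical HFM in the worst case. We write $Q_D$ for the uniform distribution on a set $D$.

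\begin{proposition}\label{prop:minimax}
Let $K\ge n+1$. For every representation $p$ on $n$ units,
\[
\sup_m\ \max_{|D|=K}\ \err(p,Q_D)\ \ge\ 1-\frac{n+1}{K},
\]
and the critical HFM attains equality.
\end{proposition}

\begin{proof}
The critical HFM reproduces the uniform distribution on any $n+1$ points of $D$, which is at distance $1-(n+1)/K$ from $Q_D$.

For the lower bound fix $0<\eta<1$. Let $D$ consist of the rows of a table with $K$ rows in which each of the $2^K$ possible columns appears more than $(n+2)\log(K/\eta)$ times. If $p(\bx^a|\theta)\ge\eta/K$, then some state $\bs^a$ has $p(\bx^a|\bs^a,\theta)\ge\eta/K$. Hence $h_j(\bs^a)$ has the strict sign of $2x^a_j-1$ for all but at most $\log(K/\eta)$ values of $j$.

If this happened for $n+2$ patterns, every assignment of signs to the corresponding states would be realised by some affine function $h_j$. This is impossible, since $n+2$ points of $\mathbb R^n$ are affinely dependent. So $\sum_\bx\min\{p(\bx|\theta),Q_D(\bx)\}\le(n+1)/K+\eta$ for every $\theta$. Let $\eta\to0$.
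\end{proof}

\section{Relevance as a capacity}

We now fix a tolerance $\epsilon$ and allow $n$ to be arbitrarily large. A count of the units is then of no use, because the network might exploit the many fair bits that lie below the level of a state. We show that these bits are of very little help. Define
\begin{equation}
S(L)=\hbox{the sum of the $L$ largest }\pi_k,\qquad \Lambda=\frac1{\max_k\pi_k},
\end{equation}
with $S(L)=1$ for $L>n$. We call $\Lambda$ the {\em effective number of levels}. For the HFM, Appendix~\ref{app:hfm} shows that
\begin{equation}\label{eq:Lambda}
\frac\Lambda2\le2^{H[E]}\le e\Lambda,\qquad \Lambda\asymp1+\min\left\{n,\frac1{|g-g_c|}\right\},\qquad S(L)\ge1-\frac\Lambda L ,
\end{equation}
where $\asymp$ means equality up to absolute constant factors.

\subsection{Generic datasets}

\begin{theorem}\label{th:cap}
(a) For every $p$, and every $Q$ supported on at most $K$ points,
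\[
\err(p,Q)\le S(K)\le K/\Lambda .
\]
(b) Let $0<\epsilon<1$ and $1\le K\le\epsilon2^m/12$. Put $\Delta=\log\frac{\epsilon2^m}{6K}\geq 1$ and $A=\frac{2m}{\epsilon^2\Delta}$. There is a number $\Gamma=O(A\log^6A)$, with an absolute implied constant, such that a uniformly random set $D$ of $K$ points has the following property with probability at least $1-2^{-m}$. For all $n$, all $p$ that obey maximal ignorance, and all integers $L\ge1$,
\begin{equation}\label{eq:conv}
\err(p,Q_D)\ge(1-\epsilon)S(L)-\frac{\Gamma L}K .
\end{equation}
\end{theorem}

Part (a) is greedy rounding. Go through the levels of positive mass, and assign each to a pattern that has not yet received its full probability. A pattern can exceed its target by at most the mass of the last level assigned to it. The total excess is therefore at most $S(K)$, and Lemma~\ref{lem:dec} applies.

Part (b) is proved in Appendix~\ref{app:conv}. The idea is that a single level, however many fair bits it contains, puts appreciable mass on at most $\Gamma$ points of $D$. Since $D$ is drawn before $p$ is chosen, the bound holds even if $\pi$ is adapted to the data.

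\begin{corollary}\label{cor:rel}
For all $\epsilon,\kappa\in(0,1)$ there is a constant $C$ such that the following holds for the HFM, for all $n$, $m$ and $g\ge0$.
\begin{enumerate}
\item[(a)] If $K\le\frac\epsilon3\,2^{H[E]}$, every distribution on $K$ points has error at most $\epsilon$.
\item[(b)] If $C\,2^{H[E]}\le K\le2^{(1-\kappa)m}$, then $\err(p_g,Q_D)\ge1-\epsilon$ for all but a fraction $2^{-m}$ of the sets $D$ of $K$ points.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{th:cap}(a) and Eq.~(\ref{eq:Lambda}). For (b), apply Theorem~\ref{th:cap}(b) with tolerance $\epsilon'=\epsilon/3$ and $L=\lceil\Lambda/\epsilon'\rceil\le2\Lambda/\epsilon'$. Then $S(L)\ge1-\epsilon'$, so
\begin{equation}\label{eq:fail}
\err(p_g,Q_D)\ge1-\epsilon\qquad\hbox{as soon as}\qquad K\ge2\Gamma\Lambda/\epsilon'^2 .
\end{equation}
If $\kappa m\ge2\log(6/\epsilon')$, then $\Delta\ge\kappa m/2\ge1$, so the theorem applies and $\Gamma$ is bounded in terms of $\epsilon$ and $\kappa$. Otherwise $m$ is bounded, and the range of $K$ is empty for large $C$.
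\end{proof}

The capacity is thus set by the relevance and not by the resolution. For a fixed $g<g_c$ the resolution grows linearly with $n$, yet the number of generic patterns that the network can reproduce stays bounded.

\subsection{Universal approximation}

When $Q$ may occupy the whole cube, many patterns are close to each other. The fair bits then allow one level to serve about $m$ patterns, but not many more.

\begin{theorem}\label{th:univ}
For every $\epsilon\in(0,1)$ there are $c,C>0$ such that (a) and (b) hold for all $m\ge2$.
\begin{enumerate}
\item[(a)] If $p$ obeys maximal ignorance and $\Lambda\ge C\,2^m(\log m)/m$, then $\err(p,Q)\le\epsilon$ for every $Q$ on $\{0,1\}^m$.
\item[(b)] If $p$ is an HFM with $\Lambda\le c\,2^m/(m\log^6m)$, then $\err(p,Q)\ge1-\epsilon$ for some $Q$. The same is true of every $p$ that obeys maximal ignorance and has $n+1\le c\,2^m/(m\log^6m)$.
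\item[(c)] A sequence $p_n$ of representations obeying maximal ignorance satisfies $\err(p_n,Q)\to0$ for all $m$ and $Q$ if and only if $\Lambda_n\to\infty$. For the HFM on $n\to\infty$ units with coupling $g_n$, this holds if and only if $g_n\to g_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is proved in Appendix~\ref{app:paths}.

For (b), apply Theorem~\ref{th:cap}(b) with $\epsilon'=\epsilon/3$ and $K=\lfloor\epsilon'2^m/12\rfloor$. If $K=0$, then $m$ is bounded and the hypothesis is void for small $c$. Otherwise $K\ge\epsilon'2^m/24$, and $\Gamma\le C'm\log^6m$ with $C'$ depending only on $\epsilon$. The first claim now follows from Eq.~(\ref{eq:fail}), and the second from Eq.~(\ref{eq:conv}) with $L=n+1$.

In (c), sufficiency is Theorem~\ref{th:cap}(a) with $K=2^m$. Conversely, suppose that $\Lambda_n\le\Lambda^*$ along a subsequence. Use Eq.~(\ref{eq:conv}) with $\epsilon=1/2$, $L=1$ and $K=\lfloor2^{m/2}\rfloor$. Since $\Gamma$ stays bounded as $m$ grows, for large $m$ a single set $D$ has error at least $1/(4\Lambda^*)$ along the whole subsequence. The statement on the HFM follows from Eq.~(\ref{eq:Lambda}).
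\end{proof}

By Eq.~(\ref{eq:Lambda}), the worst-case error of the HFM drops from $1-\epsilon$ to $\epsilon$ at
\begin{equation}
H[E]=m-\log m+O(\log\log m).
\end{equation}
Equivalently, up to powers of $\log m$, one needs both $n\gtrsim2^m/m$ and $|g-g_c|\lesssim m2^{-m}$, and these two conditions suffice.

\section{Discussion}

\subsection{The principles revisited}

\begin{description}
\item[Hierarchy] The ordering of features is a hypothesis in Refs.~\cite{XM,RG}. By Theorem~\ref{th:hier}, it is the only way in which a positive representation can reach the maximal capacity. Positivity is needed here. The uniform distribution on $\{000,011,101,110\}$ stores any four patterns, because these states are affinely independent, yet it has $\pi_3=1/2$ under every relabelling.
\item[Ignorance] Once storage has fixed the weights of the levels, maximal ignorance follows from maximising the entropy of the hidden layer.
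\item[Relevance] The exponential law of coding costs is an output of Corollary~\ref{cor:hfm}, for $0<g\le g_c$. That corollary does not select the branch $g>g_c$. Corollary~\ref{cor:rel} identifies relevance with capacity on both branches.
\item[Criticality] The value $g_c$ is minimax optimal among all representations (Proposition~\ref{prop:minimax}). It is also the only fixed coupling at which adding features eventually lets the network fit any data. In particular, independent fair hidden units are not enough for this, however many there are.
\end{description}

\subsection{Outlook}

These results concern what a network can represent with unbounded weights. They do not address training or generalisation. The lower bounds hold for generic or worst-case data, and structured data may need far fewer levels. It would be interesting to know which kinds of structure allow this. Two more specific questions remain open: the exact power of $\log m$ in Theorem~\ref{th:univ}, and whether a representation that is only close to the maximal capacity must be close to a hierarchical one.

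\appendix

\section{The effective number of levels of the HFM}\label{app:hfm}

We prove Eq.~(\ref{eq:Lambda}). Put $\zeta=|g-g_c|$ and $r=e^{-\zeta}$. Then $\pi_k=r^{u(k)}/\Lambda$, where $u(k)=(k-1)_+$ for $g\ge g_c$ and $u(k)=n-1-(k-1)_+$ for $g<g_c$. With $G_n=\sum_{u=0}^{n-1}r^u$, normalisation gives
\[
\Lambda=G_n+1\quad(g\ge g_c),\qquad\Lambda=G_n+r^{n-1}\quad(g<g_c).
\]
Since $(1-e^{-1})\min\{n,1/\zeta\}\le G_n\le1+\min\{n,1/\zeta\}$ and $\Lambda\ge1$, the second relation in Eq.~(\ref{eq:Lambda}) follows.

Next, $P\{u(\ell_\bs)\ge v\}\le r^v$ for $1\le v\le n-1$. For $g\ge g_c$ this probability equals $r^vG_{n-v}/\Lambda$. For $g<g_c$ it equals $r^v(G_{n-v}+r^{n-v-1})/\Lambda$, and $G_k+r^{k-1}$ is nondecreasing in $k$, its increment being $r^{k-1}(2r-1)\ge0$. It follows that
\begin{equation}\label{eq:tail}
P\{\Lambda\pi_{\ell_\bs}\le y\}\le y\qquad(0<y<1).
\end{equation}
Indeed, for $r<1$ one takes the least $v$ with $r^v\le y$, and for $r=1$ the probability is zero.

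For $L>\Lambda$, take $y=\Lambda/L$. The levels with $\pi_k>1/L$ are fewer than $L$, and they carry mass at least $1-\Lambda/L$. This is the bound on $S(L)$, which is trivial for $L\le\Lambda$.

Eq.~(\ref{eq:tail}) also says that the nonnegative variable $-\ln(\Lambda\pi_{\ell_\bs})$ is dominated by an exponential variable of mean one. Hence $\log\Lambda\le H[\pi]\le\log(e\Lambda)$. For $g>0$ the coding cost distinguishes all levels except $0$ and $1$, which have equal mass, so $H[\pi]-1\le H[E]\le H[\pi]$. For $g=0$ we have $H[E]=0$ and $\Lambda=2$. This proves the first relation.

\section{What a single level can generate}\label{app:conv}

Call $P$ a {\em fair source} if it is the visible distribution of a network whose hidden units, any number of them including none, are independent fair bits. Under maximal ignorance, the distribution of $\bx$ given $\ell_\bs=k$ is a fair source. For $k\ge1$ its hidden units are $s_1,\ldots,s_{k-1}$ and its biases are $a_j+w_{k,j}$.

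With $\epsilon,K,\Delta,A$ as in Theorem~\ref{th:cap}(b), let $\lambda$ be the least integer $\lambda\ge2$ such that
\begin{equation}\label{eq:lam}
2^\lambda\ge\frac{312\,\lambda^6m}{\epsilon^2\Delta}=156\,A\lambda^6 .
\end{equation}
Put $\Gamma=2^\lambda$ and $\tau=1/\Gamma$. Since $A\ge2$, minimality gives $\lambda=O(\log A)$ and $\Gamma=O(A\log^6A)$.

\begin{lemma}\label{lem:light}
With probability at least $1-2^{-m}$ over $D$, every fair source $P$ satisfies
\[
P\big(\{\bx\in D:P(\bx)\le\tau\}\big)\le\epsilon .
\]
\end{lemma}

Theorem~\ref{th:cap}(b) follows from this lemma. Fix $p$ and $\theta$, and consider the $L$ most probable levels (all of them, if $L>n$). Each gives conditional probability larger than $\tau$ to fewer than $\Gamma$ points. Remove these points from $D$ to obtain $D'$. Then $Q_D(D')\ge1-\Gamma L/K$, whereas $p(D'|\theta)\le\epsilon S(L)+1-S(L)$. The difference is Eq.~(\ref{eq:conv}).

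To prove the lemma we write $P$ as a mixture of sources with few inputs, which can be counted. The grouping of inputs into random classes comes from Peres' work on threshold functions~\cite{Peres}. The use of hypercontractivity in sampling lower bounds is due to Lovett and Viola~\cite{LV}. We need three standard facts.
\begin{enumerate}
\item[(i)] Let $\omega$ be a sequence of fair bits, and let $\omega'$ be obtained by flipping each bit independently with probability $(1-\rho)/2$. An event of probability $\mu$ contains both $\omega$ and $\omega'$ with probability at most $\mu^{2/(1+|\rho|)}$~\cite{OD}.\footnote{This is the small-set expansion theorem. The case $\rho<0$ follows from the case $\rho>0$ by the Fourier expansion. Infinite sequences are handled by approximating the event with events that depend on finitely many bits.}
\item[(ii)] If $N\ge v$, then $N$ real polynomials of degree at most $d$ in $v$ variables have at most $(8edN/v)^v$ sign patterns in $\{-,0,+\}^N$ (Warren's theorem, in the form given in~\cite{GJ}).
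\item[(iii)] If $Y$ is the sum of a sample drawn without replacement from numbers in $[0,1]$, and $\E Y\le\mu\le N$, then $\Pr\{Y\ge N\}\le(e\mu/N)^N$. This is the Chernoff bound combined with Theorem 4 of~\cite{Hoeffding}.
\end{enumerate}

\subsection{Sources with few inputs}

Put $t=2\lambda^3\ge16$. Let $\mathcal F$ be the set of maps $\Phi:\{0,1\}^t\to\{0,1\}^m$ each of whose components is the indicator of $U(\bz)<\sigma(h(\bz))$, for some real affine functions $U$ and $h$.

Write $e^{h(\bz)}=\beta_0\prod_{i=1}^t\beta_i^{z_i}$. For each $\bz$ the condition becomes $e^{h(\bz)}-U(\bz)(1+e^{h(\bz)})>0$. This is a polynomial inequality of degree at most $t+2$ in $2t+2$ variables, namely the $\beta_i$ and the coefficients of $U$. By (ii), with $N=2^t$, the number of possible components is at most $2^{(t+4)(2t+2)}\le2^{3t^2}$. Hence $|\mathcal F|\le2^{3t^2m}$.

Let $R_\Phi$ be the distribution of $\Phi(\bz)$ for uniform $\bz$, and put $u=12\tau/\epsilon$. For a fixed $\Phi$ define
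\[
Y=\frac1u\sum_{\bx\in D:\,R_\Phi(\bx)\le u}R_\Phi(\bx).
\]
This is a sum as in (iii), with mean at most $K2^{-m}/u$. Take $N=\epsilon/(2u)=\epsilon^2\Gamma/24$. Then
\[
\Pr\{Y\ge N\}\le\left(\frac{2eK}{\epsilon2^m}\right)^N\le2^{-\Delta N}.
\]
By Eq.~(\ref{eq:lam}), $\Delta N\ge13\lambda^6m\ge(3t^2+1)m$. A union bound shows that, with probability at least $1-2^{-m}$,
\begin{equation}\label{eq:good}
R_\Phi\big(\{\bx\in D:R_\Phi(\bx)\le u\}\big)\le\epsilon/2\qquad\hbox{for all }\Phi\in\mathcal F .
\end{equation}
From now on $D$ is a fixed set with this property.

\subsection{Reduction to few inputs}

Let $P$ be a fair source. Generate its output by setting $x_j=1$ when $U_j<\sigma(h_j)$, where $U_j=\sum_{l\ge1}2^{-l}\omega_{j,l}$ is a uniform variable built from further fair bits. Collect these bits and the hidden units into one sequence $\omega$, and write the output as $X(\omega)$. Both $U_j$ and $h_j$ are affine in $\omega$, with absolutely summable coefficients.

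Assign to each bit $i$ an independent uniform class $b(i)\in\{1,\ldots,t\}$. For $\bz\in\{0,1\}^t$ define
\[
\omega^\bz_i=\omega_i\oplus z_{b(i)}=\omega_i+(1-2\omega_i)z_{b(i)},\qquad\Phi(\bz)=X(\omega^\bz).
\]
Given $\omega$ and $b$, each $\omega_i^\bz$ is affine in $\bz$, so $\Phi\in\mathcal F$. Each $\omega^\bz$ is a sequence of fair bits independent of $b$, so $\E R_\Phi=P$.

If $\bz$ and $\bz'$ differ in $k$ positions, then $(\omega^\bz,\omega^{\bz'})$ is a pair as in (i), with $\rho=1-2k/t$. For independent uniform $\bz$ and $\bz'$, this $\rho$ is the average of $t$ independent signs. Hoeffding's inequality gives
\[
\Pr\{|\rho|>1/\lambda\}\le2e^{-t/(2\lambda^2)}=2e^{-\lambda}\le2\tau .
\]
Let $B=\{\bx:P(\bx)\le\tau\}$. Apply (i) to the events $\{X=\bx\}$ when $|\rho|\le1/\lambda$, and use $2/(1+1/\lambda)\ge2-2/\lambda$. This yields
\begin{align*}
\E\sum_{\bx\in B}R_\Phi(\bx)^2=\Pr\{X(\omega^\bz)=X(\omega^{\bz'})\in B\}&\le2\tau+\sum_{\bx\in B}P(\bx)^{2-2/\lambda}\\
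&\le2\tau+\tau^{1-2/\lambda}=6\tau .
\end{align*}
Finally, split $D\cap B$ according to whether $R_\Phi(\bx)\le u$. By Eq.~(\ref{eq:good}),
\[
P(D\cap B)=\E R_\Phi(D\cap B)\le\frac\epsilon2+\frac1u\,\E\sum_{\bx\in B}R_\Phi(\bx)^2\le\frac\epsilon2+\frac{6\tau}u=\epsilon .
\]
This proves Lemma~\ref{lem:light}. \qed

\section{Storing a path in a block of levels}\label{app:paths}

We prove Theorem~\ref{th:univ}(a). The cube is divided into paths, and a short block of hidden units is made to generate an arbitrary distribution on one path.

\subsection{Partition of the cube}

The following construction by Hamming codes is known (see~\cite{paths}). Let $r=\lfloor\log(m+1)\rfloor$ and $d=2^r-1\le m$, and list $\mathbb F_2^r$ as $v_0=0,v_1,\ldots,v_d$. Define a linear map $\phi:\mathbb F_2^m\to\mathbb F_2^r$ by $\phi(\be_j)=v_j-v_{j-1}$ for $j\le d$ and $\phi(\be_j)=0$ otherwise. Then $\phi(\be_1\oplus\cdots\oplus\be_i)=v_i$. Therefore the paths
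\[
\{\bc\oplus\be_1\oplus\cdots\oplus\be_i:\ 0\le i\le d\},\qquad\bc\in\ker\phi,
\]
partition $\{0,1\}^m$. Their number is $J=2^{m-r}\le2^{m+1}/(m+1)$.

\subsection{One path}

Let $(q_0,\ldots,q_d)$ be a distribution on the path that starts at $\bc$. Let $U$ and $V$ be independent and uniform on $\{0,\ldots,2^b-1\}$, each a linear function of $b$ fair bits. For irrational $\alpha$ put
\[
F(\alpha)=\Pr\{U>\alpha V\,|\,V\ge1\}.
\]
This function is nonincreasing and takes finitely many values, including $0$ and $1$. Consecutive values differ by at most $2^{-b}$, since for given $V$ at most one $U$ produces a given ratio $U/V$. So there are irrational $\alpha_1\le\cdots\le\alpha_d$ with $|F(\alpha_j)-(q_j+\cdots+q_d)|\le2^{-b}$. Define the fields
\begin{equation}\label{eq:fields}
(1-2c_j)(U-\alpha_jV)\quad(j\le d),\qquad(2c_j-1)V\quad(j>d).
\end{equation}
When $V\ge1$ they are all nonzero, and their signs spell the point $\bc\oplus\be_1\oplus\cdots\oplus\be_I$, with $I=\#\{j:U>\alpha_jV\}$. Since $\Pr\{I\ge j|V\ge1\}=F(\alpha_j)$, the distribution of this point is within total variation $d2^{-b}$ of $q$. Counting $V=0$ as a failure, the error is at most $(m+1)2^{-b}$.

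\subsection{All paths}

Set $b=\lceil\log(3(m+1)/\epsilon)\rceil$ and $B=\lceil6b/\epsilon\rceil$. For an offset $o\in\{0,\ldots,B-1\}$, divide the levels into an initial block $\{0,\ldots,o\}$ followed by consecutive blocks of length $B$, the last of which may be shorter. Every block has mass at most $B/\Lambda$.

Call the first $2b$ indices of each non-initial block {\em auxiliary}. A given index is auxiliary for at most $2b$ of the $B$ offsets. We can therefore choose $o$ so that the auxiliary levels have total mass at most $2b/B$.

Assign the blocks to the $J$ paths by the greedy rule used for Theorem~\ref{th:cap}(a), taking as targets the probabilities of the paths under $Q$. Let $Q'$ be the distribution obtained by drawing a level from $\pi$ and then sampling $Q$ conditioned on the path assigned to its block. Then $Q'$ is within total variation $JB/\Lambda$ of $Q$.

In the $k^{\rm th}$ non-initial block, let the $2b$ auxiliary units encode $U$ and $V$. Give them the weights of Eq.~(\ref{eq:fields}) for the conditional distribution on the assigned path, multiplied by $M^k$. Set all other weights and all biases to zero.

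Suppose that $\ell_\bs$ is a non-auxiliary level of this block. The units of the later blocks are then zero. By maximal ignorance, the auxiliary units of the block are independent fair bits. If $V\ge1$, their contribution to each field is a nonzero multiple of $M^k$, while the earlier blocks contribute $O(M^{k-1})$. As $M\to\infty$, the output at this level is therefore within $(m+1)2^{-b}$ of the required distribution.

Counting the auxiliary levels and the initial block as failures, we obtain
\[
\err(p,Q)\le\frac{2b}B+(m+1)2^{-b}+\frac{(J+1)B}\Lambda .
\]
The first two terms are each at most $\epsilon/3$. So is the third, provided that
\[
\Lambda\ge\frac{3(J+1)B}\epsilon=O\!\left(\frac{2^m\log(m/\epsilon)}{\epsilon^2\,m}\right).
\]
This proves Theorem~\ref{th:univ}(a). \qed

\end{document}
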